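# Aharonov–Bohm oscillations of an interacting edge state within a barrier, at arbitrary tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the conductance of a quantum Hall barrier containing a localized edge state with a charging energy. This state is coupled to any number of extended edge states with arbitrary tunneling probabilities. At temperatures above the charging energy and level spacing, we derive the leading term of the oscillation amplitude, including its prefactor, without expanding in tunneling or backscattering. For a symmetric barrier it has a closed form along the whole progression from one plateau, through the broad minimum, to the next. For a metallic island with two contacts, the observed square-root law for the visibility holds at all transmissions, up to an explicit factor between $2\sqrt2/3$ and $1$.

---

Current in the quantum Hall regime is carried by chiral edge states [1], which a gate-induced barrier can reflect one at a time [2]. Johnson et al. [3] formed a small depression, or dimple, in such a barrier. They observed plateaus, broad minima and Aharonov–Bohm oscillations, and reproduced them with a zero-temperature model of noninteracting edge states tunneling into a state localized in the dimple.

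The charging energy of that state makes the oscillations a many-body problem. Halperin et al. [4] obtained their periods and thermal decay from a capacitive energy function. Dynamical calculations of the amplitude have taken each contact to be nearly closed [5] or nearly open [6,7]. The closest to the present work, by Idrisov et al. [8], treats a metallic island with two nearly open contacts, or with one nearly open and one nearly closed. Jezouin et al. [9] measured such an island. They found that on warming, the visibility becomes proportional to $\sqrt{1-\tau}$ over the whole range of contact transmission $\tau$. For arbitrary transmissions, Nazarov [10] showed that the instanton responsible for charge quantization is weighted by the product of the reflection amplitudes. That weight enters the partition function, but does not determine the conductance.

Here we add temperature and charging energy to the dimple model and obtain the oscillation amplitude for arbitrary tunneling probabilities. To our knowledge it has not been derived before, even for two contacts. The derivation is asymptotic, as is usual for instantons: the leading term is calculated exactly, while the remainder is estimated by power counting and is not rigorously bounded.

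We take spinless electrons, set $\hbar$, $k_B$ and the edge velocity to one, and give conductances in units of $e^2/h$. The localized state is a chiral loop of length $L$, with field $c$, level spacing $\Delta=2\pi/L$ and charging constant $U>0$. With $N_C$ electrons its lowest energy is $(U+\Delta)(N_C-n_g)^2/2$. Up to a constant, $n_g=(UN_g+\Delta\,\Phi/\Phi_0)/(U+\Delta)$, where $N_g$ is the gate charge and $\Phi$ the enclosed flux.

At points $x_j$, $j=1,\dots,K$, numbered along the flow, the loop meets distinct edge states $\psi_j$. The coupling $i\gamma_j(c^\dagger\psi_j-\psi_j^\dagger c)$ is spread over a vanishing length, so that it rotates the two channels by the angle $\gamma_j$. We write $\tau_j=\sin^2\gamma_j\in(0,1)$, $r_j=\cos\gamma_j$ and $R_j=1-\tau_j$. Let $\mu_j=1$ if edge $j$ comes from the source and $\nu_j=1$ if it ends in the drain, both being zero otherwise. A further $N_0$ edge states pass freely.

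The broad features are those of the incoherent network [11]. Its loop occupation $m_j$ after contact $j$, and the probability $h_j$ of reaching the drain from there, obey the cyclic relations

$$m_j=R_jm_{j-1}+\tau_j\mu_j,\qquad h_{j-1}=R_jh_j+\tau_j\nu_j .$$

With $w_j=\mu_j-m_{j-1}$ and $w'_j=h_j-\nu_j$, summation around the loop gives

$$\sum_j\tau_jw_j=\sum_j\tau_jw'_j=0. \tag{1}$$

The incoherent conductance is $\bar G=N_0+\sum_j\mu_j(\nu_j+\tau_jw_j')$.

To describe the oscillations, attach to each contact a two-level system with

$$|\omega_j\rangle=r_j|0\rangle-\sqrt{\tau_j}\,|1\rangle,\qquad p_j=1-|\omega_j\rangle\langle\omega_j|,\qquad q_j=|1\rangle\langle1|_j .$$

Let $|\omega\rangle$ and $|0\rangle$ denote the product states, and put $P=\sum p_j$, $Q=\sum q_j$, $\hat p=\sum w'_jp_j$ and $\hat q=\sum w_jq_j$. Our main result is that, for large $T$ at fixed $U$, $\Delta$ and $\tau_j$,

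$$G=\bar G+O(T^{-1})-(2\pi)^{3/2}\sqrt{\frac TU}\;e^{-2\pi^2T/(U+\Delta)}\left[F+O(T^{-1/2})\right]\cos2\pi n_g, \tag{2}$$

$$F=-\frac1\pi\int_0^\infty\frac{dk}{\sqrt k}\,\langle0|\hat p\,(P+kQ)^{-1}\hat q|\omega\rangle. \tag{3}$$

The $O(T^{-1})$ term is the familiar flux-independent Coulomb correction [12]. Higher harmonics are exponentially smaller than the first.

We begin the derivation by separating $\bar G$ from $G$ exactly. Let $a_j$ and $b_j$ be the currents arriving at contact $j$ along the edge and the loop, with primes marking the departing currents. The tunneling current is $J_j=b_j'-b_j=a_j-a_j'$. Define

$$\xi_j=J_j-\tau_j(a_j-b_j),\qquad \tilde\xi_j=J_j+\tau_j(a'_j-b'_j),$$

and $\Xi=\sum w'_j\xi_j$, $\tilde\Xi=\sum w_j\tilde\xi_j$. The operator $\xi_j$ is the part of $J_j$ that is off-diagonal in the incoming channels.

In a stationary state $\sum\langle h_jb'_j-h_{j-1}b_j\rangle=0$. Adding this to the drain current $\sum\nu_j\langle a_j'\rangle$ turns the latter into $\sum(\nu_j+\tau_jw_j')\langle a_j\rangle+\langle\Xi\rangle$. The first term gives $\bar G$.

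For the second term, let $Y$ be the total charge with each stretch of channel weighted by its incoherent occupation. The weights are $\mu_j$ and $\mu_j-\tau_jw_j$ on the two halves of edge $j$, and $m_j$ on the loop. Continuity gives $\dot Y=-\tilde\Xi$. The bias couples to $Y(-\infty)=Y+\int_{-\infty}^0\tilde\Xi\,dt$, as in McLennan's ensemble [13].

The static term $Y$ produces no response of $\Xi$. Indeed, in any equilibrium state $\langle J_j\rangle=\langle a_j\rangle=0$ and $\langle b_j\rangle$ is independent of $j$, so $\langle\Xi\rangle=0$ by Eq. (1). Therefore

$$G=\bar G+\frac{2\pi}{T}\int_0^\infty dt\,\langle\Xi(t);\tilde\Xi(0)\rangle, \tag{4}$$

where the bracket is Kubo's canonical correlation function.

Next we isolate the first harmonic. Expand the correlator to all orders in $\gamma_j$ on the contour $0\to t\to0\to-i/T$. A term contains loop operators at times $s_i$ and positions $x_i$, with $e_i=1$ for $c^\dagger$ and $e_i=-1$ for $c$. The charges sum to zero at each contact, since each edge correlator conserves charge. Put $u_i=s_i-x_i$ and $D=\sum e_is_i=\sum e_iu_i$.

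Bosonization expresses the loop correlator through Jacobi functions $\prod_{i<k}\theta_1(u_i-u_k)^{e_ie_k}$, ordering phases, and the charge sum

$$\sum_{N_C}e^{-(U+\Delta)(n^2/2T-inD)},\qquad n=N_C-n_g .$$

The modular transformation replaces $\theta_1(u)$, up to a constant, by $e^{-\Delta Tu^2/2}\Theta(u)$, where

$$\Theta(u)=\sinh(\pi Tu)\prod_{l\ge1}\big(1-e^{-2\pi T(lL-u)}\big)\big(1-e^{-2\pi T(lL+u)}\big).$$

The Gaussian factors multiply to $e^{\Delta TD^2/2}$. Poisson summation over $N_C$ then puts the correlator in the form

$$\sum_We^{2\pi iWn_g-2\pi^2W^2T/(U+\Delta)}\;e^{-2\pi TWD}\,\Big\langle e^{i\sum e_i\eta(s_i)}\Big\rangle\prod_{i<k}\Theta(u_i-u_k)^{e_ie_k}. \tag{5}$$

Here $\eta$ is the phase of a thermal rotor with continuous momentum $n$ and energy $Un^2/2$. Its average supplies $e^{-UTD^2/2}$ and the $U$-dependent ordering phases. The winding sectors $W=\pm1$ give the first harmonic and are complex conjugates.

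Equation (5) fixes the thermal exponent at every order in tunneling. Let $n_j(s)$ be the sum of the $e_i$ at contact $j$ with $\mathrm{Re}\,s_i<s$, and define

$$n_C(u)=\sum_{j}\sum_{l\in\mathbb Z}n_j(u+x_j+lL),\qquad M=\sum_j\int n_j\,ds=\int_0^Ln_C\,du=-\mathrm{Re}\,D.$$

To exponential accuracy, edge $j$ contributes $\exp(-\pi T\int n_j^2\,ds)$, and the product of $\Theta$ functions contributes $\exp(-\pi T\int_0^Ln_C^2\,du)$. A term with $W=1$ therefore has modulus $e^{-T\mathcal A}$, with

$$\mathcal A=\frac{2\pi^2}{U+\Delta}+\pi\sum_j\int n_j(n_j-1)\,ds+\pi\int_0^Ln_C(n_C-1)\,du+\frac{UM^2}{2}. \tag{6}$$

Because $n_j$ and $n_C$ are integers, every piece is nonnegative. No term, however late its vertices, exceeds the exponential in Eq. (2). The dominant terms have $n_j\in\{0,1\}$ and $M\lesssim(UT)^{-1/2}$.

For general $W$, the bounds $\int n_C^2\ge M^2/L$ and $\sum\int n_j^2\ge|M|$ give $\mathcal A\ge(2|W|-\tfrac12)\pi^2/(U+\Delta)$. We may thus drop $|W|\ge2$. The oscillation of the partition function enters the first harmonic only through its product with the $O(T^{-1})$ term, and is also negligible.

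We now sum the sector $W=1$ for times $t\sim(UT)^{-1/2}$, which are long compared with $1/T$ and short compared with the flight times between contacts. For two vertices at the same contact, $\Theta$ reduces to $\sinh$. For vertices at different contacts it is a pure exponential, which cancels by neutrality. Each contact therefore sees its own pair of free thermal fermions $\psi$ and $c$. The contacts are coupled only through the factor

$$e^{i\vartheta(s)}=e^{-2\pi Ts+i\eta(s)}$$

that accompanies $c^\dagger$.

As in conformal field theory, we regard imaginary time as space and $\mathrm{Re}\,s$ as the evolution parameter. Expand each fermion field as $\sqrt{T/i}\sum_k\psi_ke^{-2\pi Tks}$ with half-integer $k$. The vacuum $|0\rangle$ of these modes reproduces the thermal propagator $T/(2i\sinh\pi Ts)$.

Including the factor $e^{-2\pi Ts}$, the evolution is generated by $2\pi T(L_0-n_c)$. Here $L_0$ is the sum of $|k|$ over particles and holes, and $n_c$ is the charge moved from $\psi$ to $c$. Since $L_0\ge n_c^2$, this generator has exactly two zero modes, followed by a gap $2\pi T$. They are the vacuum and the state $|1\rangle$ with one $c$ particle and one $\psi$ hole in the lowest mode. On this doublet, in the frame rotated by $e^{i\eta q}$,

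$$c^\dagger c\to\frac Ti\,q,\qquad\psi^\dagger\psi\to-\frac Ti\,q,\qquad c^\dagger\psi\,e^{i\vartheta}\to\frac Ti|1\rangle\langle0|,\qquad\psi^\dagger c\,e^{-i\vartheta}\to\frac Ti|0\rangle\langle1|. \tag{7}$$

On the imaginary branch $\eta$ varies only by $O(\sqrt{U/T})$, and integration over that branch selects precisely the operators (7). The branch therefore prepares the state

$$e^{-\gamma_j(|1\rangle\langle0|-|0\rangle\langle1|)}|0\rangle=|\omega_j\rangle .$$

The overlap $\langle0|\omega\rangle=\prod r_j$ is Nazarov's weight.

On the real branches we need the currents in terms of the incoming fields. They are

$$a-b=\psi^\dagger\psi-c^\dagger c-\frac{\dot\vartheta}{2\pi},\qquad \xi=r\sqrt\tau\,\big(c^\dagger\psi\,e^{i\vartheta}+\psi^\dagger c\,e^{-i\vartheta}\big),$$

where $\dot\vartheta/2\pi$ is the current driven by the potential $\dot\vartheta$. Using $\dot\vartheta\simeq2\pi iT$ and Eq. (7), we find

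$$a-b\to\frac Ti(1-2q),\qquad J\to\frac Ti(p-q).$$

Since $\langle0|q=0$ and $p|\omega\rangle=0$, it follows that $\langle0|\xi=(T/i)\langle0|(p-\tau)$ and $\tilde\xi|\omega\rangle=(T/i)(\tau-q)|\omega\rangle$. The constants cancel by Eq. (1), leaving

$$\langle0|\Xi=\frac Ti\langle0|\hat p,\qquad\tilde\Xi|\omega\rangle=-\frac Ti\,\hat q|\omega\rangle. \tag{8}$$

Let $\chi$ be the difference between $\eta$ on the forward and backward branches. To first order in $\chi$, the two branches cancel except for the factor $\exp(i\int\chi\sum_jJ_j\,ds)$. The state of the doublets thus obeys

$$\partial_s\Psi=\left[-i\dot\eta\,Q+T\chi(P-Q)\right]\Psi .$$

Both $\dot\eta$ and $T\chi$ are of order $\sqrt{UT}$. Transitions across the gap $2\pi T$ therefore give relative corrections of order $\sqrt{U/T}$, as does the imaginary-time average in Kubo's correlator.

The rotor is treated exactly. Its density matrix at $s=0$ is $e^{-T\chi^2/2U}$, the velocity $\dot\eta$ acts on it as $-iU\partial_\chi$, and the branches join at $s=t$, where $\chi=0$. Substituting $\Psi=e^{-T\chi^2/2U}\varphi$, $\chi=-y\sqrt{U/T}$ and $s=z/\sqrt{UT}$ gives

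$$\partial_z\varphi=Q\,\partial_y\varphi-yP\varphi,\qquad\varphi(y,0)=\hat q|\omega\rangle. \tag{9}$$

As a check, $|\omega\rangle$ itself is stationary under this equation, as an equilibrium state must be. By Eq. (8), the $W=1$ correlator is

$$e^{2\pi in_g-2\pi^2T/(U+\Delta)}\,T^2f(\sqrt{UT}\,t),\qquad f(z)=\langle0|\hat p\,\varphi(0,z).$$

Equation (4) then gives

$$\delta G=4\pi\sqrt{T/U}\;e^{-2\pi^2T/(U+\Delta)}\cos2\pi n_g\int_0^\infty f\,dz. \tag{10}$$

The integral can be done for any $K$. The Laplace transform $\hat\varphi$ in $z$ satisfies

$$Q\hat\varphi'-yP\hat\varphi-\lambda\hat\varphi=-\hat q|\omega\rangle .$$

In Eq. (9), $Q\ge0$ transports $\varphi$ only toward smaller $y$, and $P\ge0$ damps it for $y>0$. We therefore need the solution that is bounded on $y\ge0$, in the limit $\lambda\to0^+$.

Since $P+Q>0$, there is a basis $|\alpha\rangle$ in which both quadratic forms are diagonal, with values $P_\alpha$ and $Q_\alpha$. Two of its vectors are $|\omega\rangle$ and $|0\rangle$, which span the kernels of $P$ and $Q$. They are neither excited nor observed, because

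$$\langle0|\hat q=0,\qquad\hat p|\omega\rangle=0,\qquad\langle\omega|\hat q|\omega\rangle=\langle0|\hat p|0\rangle=0,$$

the last two equalities following from Eq. (1). At small $\lambda$ these two amplitudes feed each other with gain at most $|\langle0|\omega\rangle|^2<1$. They stay bounded, and the term $\lambda\hat\varphi$ changes the answer only by $O(\lambda)$.

At $\lambda=0$ each remaining amplitude obeys $Q_\alpha c'_\alpha-yP_\alpha c_\alpha=-\langle\alpha|\hat q|\omega\rangle$. The bounded solution has

$$c_\alpha(0)=\frac{\langle\alpha|\hat q|\omega\rangle}{Q_\alpha}\int_0^\infty e^{-P_\alpha y^2/2Q_\alpha}dy=\sqrt{\frac\pi2}\,\frac{\langle\alpha|\hat q|\omega\rangle}{\sqrt{P_\alpha Q_\alpha}} .$$

Using $\pi/\sqrt{P_\alpha Q_\alpha}=\int_0^\infty dk\,k^{-1/2}/(P_\alpha+kQ_\alpha)$, we obtain $\int f\,dz=-\sqrt{\pi/2}\,F$. Equation (10) is then the oscillating term of Eq. (2).

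It remains to estimate later times, when the charge relaxes and electrons circulate. The doublet is degenerate because the two channels at a contact differ in electrochemical potential by exactly $2\pi iT$. We must check that this does not recur.

Let $2\pi iT\zeta(t)$ be the potential of the electrons that have been on the loop since $t=0$. Those that entered at time $t'$ have potential $2\pi iT[\zeta(t)-\zeta(t')]$. Mean-field charge conservation gives

$$\dot\zeta=-\frac U{2\pi}\Big[\zeta(t)\sum_j\tau_j-\int_0^t\kappa(t-t')\,\zeta(t')\,dt'\Big],\qquad\zeta(0)=1,$$

where $\kappa\ge0$ is the distribution of dwell times, normalized to $\sum\tau_j$. As long as $\zeta\ge0$, we have $\dot\zeta\ge-(U/2\pi)\zeta\sum\tau_j$, so $\zeta$ stays positive. The bracket would be positive at a first return to $\zeta=1$, so there is no such return. Hence $0<\zeta<1$ for $t>0$, and no population comes back to $\pm2\pi iT$.

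Away from the degeneracy, fluctuations about the mean field are an expansion in $U/T$. In mean field $\langle\xi_j\rangle=0$, because the incoming channels are uncorrelated. The same holds for $\tilde\xi_j$ on the time-reversed trajectory. The late correlator is thus of order $UT$ instead of $T^2$, over a relaxation time independent of $T$. This is the $O(T^{-1/2})$ correction in Eq. (2).

The estimate is not uniform in $U/\Delta$. For $U\gg\Delta$, $\zeta$ comes close to zero and the asymptotic regime sets in late. That restriction is absent for a metallic island, which equilibrates internally. There $\Delta=0$, and $m_j$ and $h_j$ take the common values $\sum\tau_j\mu_j/\sum\tau_j$ and $\sum\tau_j\nu_j/\sum\tau_j$. The ordinary Kubo formula then involves $\sum w'_jJ_j$ and $\sum w_jJ_j$, which again give Eq. (8). Equations (2) and (3) therefore apply to the island as well.

We now evaluate $F$ for the current patterns of the dimple. At each contact use the basis $\epsilon_0=|\omega_j\rangle$, $\epsilon_1=q_j|\omega_j\rangle$, in which

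$$p\epsilon_0=0,\quad p\epsilon_1=\epsilon_1-\tau\epsilon_0,\quad q\epsilon_0=q\epsilon_1=\epsilon_1,\quad\langle0|\epsilon_0=r,\quad\langle0|\epsilon_1=0 .$$

With $\sigma=1+k$, the only integral needed is

$$\frac1\pi\int_0^\infty\frac{dk}{\sqrt k}\,\frac{\sigma}{\sigma^2+gk}=\Big(1+\frac g4\Big)^{-1/2}, \tag{11}$$

which follows on substituting $\sqrt k-1/\sqrt k$ as the variable.

For two contacts, the equation $(P+kQ)X=\hat q|\omega\rangle$ reads

$$\tau_1X_{10}+\tau_2X_{01}=0,\qquad k(X_{10}+X_{01})+2\sigma X_{11}=0,$$

$$kX_{00}+\sigma X_{10}-\tau_2X_{11}=w_1,\qquad kX_{00}+\sigma X_{01}-\tau_1X_{11}=w_2 .$$

Its solution has $(X_{10},X_{01})=(w_1,w_2)\,\sigma/(\sigma^2+gk)$, with $g=(\tau_1-\tau_2)^2/[2(\tau_1+\tau_2)]$. Hence

$$F=r_1r_2\,(\tau_1w_1w_1'+\tau_2w_2w_2')\left[1+\frac{(\tau_1-\tau_2)^2}{8(\tau_1+\tau_2)}\right]^{-1/2}. \tag{12}$$

If the contacts are the two constrictions, as in a Fabry–Perot interferometer, then $w=w'=(\tau_2,-\tau_1)/(1-R_1R_2)$. If they join the loop to the two transmitted edges, as on a broad minimum, $w'$ changes sign and the peaks become dips.

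The full progression involves four contacts. In order, they are the entrance constriction, the forward transmitted edge, the exit constriction and the backward transmitted edge. Thus $\mu=(1,1,0,0)$ and $\nu=(0,1,1,0)$. Take a symmetric dimple with constriction transmission $\tau_c$ and inter-edge tunneling probability $\tau_e$, and put $\rho=R_cR_e$. Then

$$w=\frac{(1,R_c,-1,-R_c)}{1+\rho},\qquad w'=\frac{(1,-R_c,-1,R_c)}{1+\rho}.$$

The vector $(q_1-q_3)|\omega\rangle$ is a singlet of contacts 1 and 3, on which $p_1+p_3=q_1+q_3=1$. Its overlap with $\langle0|(p_1-p_3)$ at those contacts is $-2\tau_cR_c$. On the symmetric states $\epsilon_{00}$, $\epsilon_{10}+\epsilon_{01}$, $\epsilon_{11}$ of contacts 2 and 4, the operator $P+kQ$ is then

$$\begin{pmatrix}\sigma&-2\tau_e&0\\k&2\sigma&-\tau_e\\0&2k&3\sigma\end{pmatrix}.$$

The first diagonal element of its inverse is $1/(4\sigma)+\tfrac34\,\sigma/(\sigma^2+4\tau_ek/3)$. The vector $(q_2-q_4)|\omega\rangle$ is treated in the same way, and cross terms vanish by exchange symmetry. With $N=N_0+1$, Eq. (11) gives

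$$\bar G=N+\frac{\tau_c-\tau_eR_c}{1+\rho},\qquad F=\frac{2\rho\left[\tau_c\Lambda(\tau_e)-\tau_eR_c^2\Lambda(\tau_c)\right]}{(1+\rho)^2}, \tag{13}$$

where

$$\Lambda(\tau)=\frac14+\frac{3}{4\sqrt{1+\tau/3}} .$$

As the constrictions close, $\bar G$ falls from the plateau $N+1$ and crosses $N$ at $\tau_c=\tau_eR_c$. It then passes through the broad minimum, and returns to $N$ as $\tau_e\to0$.

Interactions change how the oscillations follow this progression. At $U=T=0$, summing over circuits of the loop with phase $\phi$ gives

$$G-N=\frac{\tau_c^2-\tau_e^2R_c^2}{|1-\rho e^{i\phi}|^2},$$

so the oscillations vanish exactly at the crossing. In Eq. (13) they do not. At the crossing $R_c=1/(1+\tau_e)$, and

$$\Lambda(\tau_e)\ge1-\tau_e/8>R_c\ge R_c\Lambda(\tau_c),$$

so $F>0$. There is therefore a range of tunneling probabilities in which the mean conductance lies below the plateau while the resonances are still peaks.

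The result can be compared with earlier work through the metallic island with two contacts. There $\sum\tau_jw_jw_j'=\tau_1\tau_2/(\tau_1+\tau_2)=\bar G$. With $E_C=U/2$, the visibility is

$$\mathcal V=2\pi\sqrt{\frac{\pi T}{E_C}}\;e^{-\pi^2T/E_C}\,\frac{\sqrt{(1-\tau_1)(1-\tau_2)}}{\sqrt{1+\dfrac{(\tau_1-\tau_2)^2}{8(\tau_1+\tau_2)}}}. \tag{14}$$

The denominator lies between $1$ and $\sqrt{9/8}$. The square-root law seen in Ref. [9] is thus asymptotically exact for equal contacts, and accurate to six percent for all others.

Three limits test Eq. (14), including its prefactor. For $\tau_1,\tau_2\to1$ it reproduces Eq. (31) of Ref. [8]. For $\tau_1,\tau_2\to0$ it agrees with sequential tunneling [5], where $G/\bar G$ is the thermal average of $x/(e^x-1)$ with $x=U(n+\tfrac12)/T$. The first harmonic of that average comes from the pole at $x=2\pi i$.

For $\tau_1\to0$ and $\tau_2\to1$, Eq. (14) is $2\sqrt2/3$ times Eq. (49) of Ref. [8]. Because of this difference, we check the limit by direct perturbation theory. With contact 2 open, the charge is Gaussian, and for $t\ll1/U$

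$$\langle n(t)n(0)\rangle\simeq\frac TU-\frac{\ln(2i\sinh\pi Tt)}{2\pi^2}.$$

The golden-rule integrand for contact 1 is $-\tau_1T^2e^{-2\pi Tt-UTt^2/2}$. Backscattering at contact 2 multiplies it, at first order, by

$$r_2\,e^{2\pi in_g-2\pi^2T/U}\;iT\oint dt'\,\exp\Big[2\pi U\int_0^t\langle n(t')n(s)\rangle\,ds\Big],$$

where the correlator is contour ordered.

The imaginary branch contributes $e^{2\pi Tt-UTt^2/2}$. On the two real branches the exponent is $2\pi Tt-UT[t'^2+(t-t')^2]/2$, with phases that differ by $U(t-t')$. In scaled time the total is

$$-\frac1{\tau_1r_2}\int f\,dz=\int_0^\infty e^{-z^2}dz+\int_0^\infty\!\!\int_0^\infty z_2\,e^{-z_1^2-z_2^2-z_1z_2}\,dz_1dz_2=\frac{\sqrt\pi}2+\frac{\sqrt\pi}6 .$$

This equals $\sqrt{\pi/2}\times2\sqrt2/3$, in agreement with Eq. (14).

In summary, the high-temperature conductance oscillations of an interacting localized edge state reduce to one two-level system per contact, coupled through the fluctuating charge. This gives their leading amplitude for any number of contacts and any tunneling probabilities, with closed forms for the interferometer, the broad minimum and the progression between plateaus. The theory concerns $T\gg U,\Delta$ and one tunneling point per edge state, so it is not a fit to the 50 mK traces of Ref. [3]. It can be tested by measuring the visibility of a warmed dimple or island against independently calibrated contact transmissions.
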